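# Mesoscopic superpositions of Tonks-Girardeau states: exact threshold and fidelity for any number of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when strongly repulsive bosons in a deep one-dimensional double well have NOON Tonks-Girardeau eigenstates, in which the whole fermionized gas is in a superposition of the two wells. For every atom number $N$, we prove that the relevant levels are those of a transverse-field Ising model, and we obtain the largest eigenstate fidelity in closed form in the deep-well limit. The fidelity falls from $1$ to $2^{1-N}$ in $N-1$ steps as the coupling grows. This gives a necessary and sufficient condition, which zero-range interactions satisfy in an exponentially wide window. The same formula holds for a hard core of finite diameter. We also prove that an interaction ramp converts a NOON state into a NOON Tonks-Girardeau state, despite the level crossings on the way.

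---

Experiments have produced the Tonks-Girardeau (TG) gas [1], whose eigenstates follow from those of free fermions [2], and have controlled a few atoms in a double well [3]. Superpositions of TG gases have been proposed on rings [4]. For the double well, few-body calculations have followed the spectrum from weak to strong coupling [5,6]. In particular, Zöllner, Meyer and Schmelcher expanded a gas held in one well in $2^N$ Girardeau states at infinite coupling, and reported crossings with higher bands for $N\ge3$ [5].

The closest work is that of García-March, Yuste-Roca, Juliá-Díaz and Polls [7]. They found numerically, for $N=2,3,4$, that NOON states turn into NOON TG states, which the Bose-Fermi mapping does not give. They proposed two conditions for general $N$: the existence of $N$ quasidegenerate doublets, and a nonzero interaction range that mixes the Girardeau states. Here we replace these conditions by a quantitative criterion, proved necessary and sufficient near the TG limit for every $N$. We also find the states on both sides of the threshold and prove the conversion as a statement about time evolution.

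**Model Hamiltonian.** We consider $N\ge2$ bosons with

$$
H_g=-\tfrac12\nabla^2+U+g\sum_{i<j}\delta(x_i-x_j),\qquad U=\sum_iV(x_i),\qquad V(x)=\frac{(x^2-d^2)^2}{8d^2}.
$$

This is the Duffing trap of Ref. [7] in oscillator units. In terms of its barrier height $V_0$, the well frequency is $\omega=\sqrt{32/V_0}$ and $d^2=\sqrt2\,V_0^{3/2}$. The coupling used there is $g\sqrt\omega$. The tunneling action is $S=\int_{-d}^d\sqrt{2V}=2d^2/3$.

Throughout, $N$ is fixed and $d\to\infty$. Positive constants $c,C$ do not depend on $d$ or $g$, and $p\ll q$ means $p/q\to0$. For $d\ge1$ the potential obeys

$$
|V'|+|V''|\le C(1+V).\tag{1}
$$

A bosonic wave function is fixed by its values on $\Omega=\{x_1<\dots<x_N\}$, where we normalize it. On the face $F_j=\{x_j=x_{j+1}\}$ of $\Omega$ we use the measure $\prod_{i\ne j+1}dx_i$ and write $D=\partial_{j+1}-\partial_j$. Define

$$
Q(v,u)=\int_\Omega\left[\tfrac12\nabla\bar v\cdot\nabla u+(1+U)\bar vu\right],\qquad b(v,u)=\tfrac12\sum_j\int_{F_j}\bar vu,
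$$

and $|u|_b^2=b(u,u)$. Then $H_g+1$ is the operator of the form $Q+gb$, and $H_\infty$ has Dirichlet boundary conditions. We set $R_g=(H_g+1)^{-1}$ and denote the spatial reflection by $\Pi$. Green's formula reads

$$
\langle v,(-\tfrac12\nabla^2+U+1)u\rangle=Q(v,u)+b(v,Du).\tag{2}
$$

**Spinless fermions.** The eigenstates of $H_\infty$ are Slater determinants of single-particle eigenfunctions $\phi_n$, restricted to $\Omega$ [2]. We use three known semiclassical results, each for a fixed band index $n$.

(i) The $n$th doublet has energies $e_n\mp t_n$, with $e_n\to n+\frac12$ and [8]

$$
t_n=\frac{(8d^2)^{n+1/2}}{\sqrt{2\pi}\,n!}\,e^{-S}\,[1+o(1)].\tag{3}
$$

(ii) With suitable signs, $\phi_n^{R,L}=(\phi_{2n}\pm\phi_{2n+1})/\sqrt2$ are mirror images, and $\phi_n^R(d+\cdot)$ converges in the Sobolev space $H^1$ to the Hermite function $h_n$ [9].

(iii) There is an asymptotic series $e_n\sim\sum_{k\ge1}p_k(n)\,d^{-2(k-1)}$, where $p_k$ is a polynomial of degree at most $k$. Its $n^k$ coefficient $\beta_k$ is the $k$th Taylor coefficient of the classical energy as a function of the action, in one well of $(\xi^2-1)^2/8$ [10].

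Let $\mathcal M$ be the space spanned by the $2^N$ determinants of $\phi_0^{\sigma_0},\dots,\phi_{N-1}^{\sigma_{N-1}}$, with $\sigma_n\in\{R,L\}$. Each band holds one atom, and we treat its side as a spin, $\sigma_n^z=\pm1$. On $\mathcal M$ we have exactly

$$
H_\infty=E_*-\sum_{n<N}t_n\sigma_n^x,\qquad E_*=\sum_{n<N}e_n,\qquad \Pi=(-1)^{N(N-1)/2}\prod_n\sigma_n^x .
$$

The NOON and NOON TG states are

$$
|\mathrm{NOON}_\pm\rangle=\frac{1\pm\Pi}{\sqrt2}\,|\phi_0^R\rangle^{\otimes N},\qquad |\mathrm{TG}_\pm\rangle=\frac{1\pm\Pi}{\sqrt2}\,|R\cdots R\rangle\in\mathcal M .
$$

In the harmonic approximation, $\mathcal M$ is degenerate with other band occupations. For $N=3$, the occupations $\{0,1,2\}$ and $\{0,0,3\}$ have the same energy. For larger $N$ such coincidences survive the first anharmonic correction. We first show that all of them are eventually lifted.

*Lemma 1.* For large $d$, every level of $H_\infty$ outside $\mathcal M$ is at distance at least $\Gamma=c\,d^{-2(N-1)}$ from $E_*$.

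*Proof.* A determinant with a band index above $N^2$ has energy above $E_*+1$, so only finitely many multisets of indices $\{n_i\}\ne\{0,\dots,N-1\}$ matter. By Newton's identities, each has a smallest $k\le N$ with $\sum_in_i^k\ne\sum_{n<N}n^k$. By (i) and (iii), its energy differs from $E_*$ by a nonzero integer times $\beta_kd^{-2(k-1)}$, up to $O(d^{-2k})$. It remains to show that no $\beta_k$ vanishes.

Rescale the classical energy $E$ and action $I$ by the barrier height. The substitution $\xi^2-1=\sqrt E\sin\alpha$ gives

$$
I=\frac{2E}{\pi}\int_{-\pi/2}^{\pi/2}\frac{\cos^2\alpha\,d\alpha}{\sqrt{1+\sqrt E\sin\alpha}}=\sum_{j\ge0}\frac{(4j)!\,E^{j+1}}{64^j\,(2j)!\,j!\,(j+1)!}.
$$

Comparing coefficients shows that $E(1-E)\,d^2I/dE^2=3I/16$. With primes denoting $d/dI$, the inverse function therefore obeys

$$
q:=-E''=\frac{3I\,E'^3}{16E(1-E)}.
$$

Put $y=-[\ln(E/I)]'$ and $z=E'/(1-E)$, so that $q/E'=\frac3{16}(1-Iy)z$. Differentiation gives

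$$
z'=z^2\,\frac{13+3Iy}{16},\qquad q'=q\left[y+z\,\frac{7+9Iy}{16}\right],\qquad z(0)=1,\quad q(0)=\tfrac3{16}.
$$

Suppose the Taylor coefficients of $q$ are positive through order $k$. Those of $1-E/I$ are then nonnegative through order $k+1$, and those of $y$ through order $k$. The first equation makes those of $z$ positive through order $k$. The second then makes those of $q$ positive through order $k+1$. By induction $\beta_k<0$ for all $k\ge2$, while $\beta_1=1$. ∎

**Interacting bosons near the Bose-Fermi limit.** The $1/g$ correction to the mapping is a known odd-wave interaction between the fermions [11]. Resolvent expansions at large boundary coupling are also known on smooth bounded domains [12]. We need an error bound on $\Omega$ that is uniform in $d$, since the correction must be compared with the exponentially small $t_n$.

*Lemma 2.* For $g\ge0$,

$$
\|R_g-R_\infty\|\le\frac C{1+g},\qquad\|\partial_gR_g\|\le\frac C{(1+g)^2},\qquad\|\partial_g^2R_g\|\le\frac C{(1+g)^3}.\tag{4}
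$$

For $g\ge1$ and unit vectors $f,f'$,

$$
\langle f',(R_g-R_\infty)f\rangle=g^{-1}\,b(DR_\infty f',DR_\infty f)+O(g^{-3/2}).\tag{5}
$$

Only $V\ge0$ and Eq. (1) are needed for these bounds.

*Proof.* Let $u=R_\infty f$ and $u'=R_\infty f'$, extended antisymmetrically to $\mathbb R^N$. We have

$$
\|(-\tfrac12\nabla^2+U)u\|^2=\tfrac14\|\nabla^2u\|^2+\|Uu\|^2+\|\sqrt U\,\nabla u\|^2-\tfrac12\langle u,(\nabla^2U)u\rangle .
$$

By Eq. (1) the last term is bounded by $CQ(u,u)\le C$. Hence $\|u\|_{H^2}$, $\|Uu\|$ and $\|\sqrt U\nabla u\|$ are bounded, and the trace theorem gives $|Du|_b\le C$.

By Eq. (2), $w=R_gf-u$ satisfies, for every $v$ in the form domain,

$$
Q(v,w)+g\,b(v,w)=b(v,Du).\tag{6}
$$

Taking $v=w$ gives $|w|_b\le C/g$ and $Q(w,w)\le C/g$. Taking $v=u'$ gives $Q(u',w)=0$. Equation (2) then yields $\langle f',w\rangle=b(Du',w)$, which proves the first bound in Eq. (4).

Next define

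$$
\chi=\sum_j\frac{2u'}{r_j},\qquad r_j=x_{j+1}-x_j .
$$

The $j$th term has trace $Du'$ on $F_j$ and zero trace on the other faces. At fixed $x_j+x_{j+1}$ and fixed remaining coordinates, $u'/r_j=\int_0^1(\partial_{r_j}u')(sr_j)\,ds$. Minkowski's inequality gives $\|u'/r_j\|_{H^1}\le C\|u'\|_{H^2}$. The same formula, applied to $\sqrt{1+U}\,u'$, bounds $\|\sqrt{1+U}\,u'/r_j\|$. Thus $Q(\chi,\chi)\le C$. Taking $v=\chi$ in Eq. (6) gives

$$
g\,b(Du',w)=b(Du',Du)-Q(\chi,w)=b(Du',Du)+O(g^{-1/2}),
$$

which is Eq. (5).

Finally, let $\gamma$ be the trace map onto the faces, with norm $|\cdot|_b$. The trace inequality $b\le CQ$ and the bound on $|w|_b$ show that $\|\gamma R_g\|$ and $\|\gamma R_g\gamma^\dagger\|$ are at most $C/(1+g)$. The remaining bounds follow from

$$
\partial_gR_g=-(\gamma R_g)^\dagger\gamma R_g,\qquad \partial_g^2R_g=2(\gamma R_g)^\dagger(\gamma R_g\gamma^\dagger)\gamma R_g .\qquad∎
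$$

We also use the standard estimate of degenerate perturbation theory [13]. Let $P$ project onto a spectral cluster of a bounded self-adjoint operator $A$. Suppose the cluster has width $O(\Delta)$ and lies at distance at least $\Delta$ from the rest of the spectrum. Let $Y$ be self-adjoint with $\|Y\|\ll\Delta$, and let $P'$ be the corresponding projection for $A+Y$. Then $\mathcal W=P'P(PP'P)^{-1/2}$ maps the range of $P$ isometrically onto that of $P'$, and

$$
\|\mathcal W-P\|=O(\|Y\|/\Delta),\qquad \mathcal W^\dagger(A+Y)\mathcal W=P(A+Y)P+O(\|Y\|^2/\Delta).\tag{7}
$$

*Theorem 1.* Let $g=g(d)\gg d^{2N-2}$, with $g=\infty$ allowed, and put $\lambda=1/g$. For large $d$, exactly $2^N$ levels of $H_g$ lie within $\Gamma/2$ of $E_*$. There is a parity-preserving isometry $\mathcal W=1+o(1)$ from $\mathcal M$ onto the span of their eigenstates such that

$$
\mathcal W^\dagger H_g\mathcal W=E_*-\sum_nt_n\sigma_n^x-\lambda\sum_{m<n}K_{mn}(1+\sigma_m^z\sigma_n^z)+o(\lambda),\tag{8}
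$$

where $K_{mn}=\int(h_mh_n'-h_m'h_n)^2dx>0$.

*Proof.* Apply Eq. (7) with $A=R_\infty$ and $Y=R_g-R_\infty$. Lemmas 1 and 2 give $\Delta\ge c\Gamma$ and $\|Y\|=O(\lambda)$. Inserting Eq. (5) and inverting on $\mathcal M$, we obtain

$$
\mathcal W^\dagger H_g\mathcal W=H_\infty|_{\mathcal M}-\lambda B+O(\lambda^{3/2}+\lambda^2/\Gamma),\qquad\langle\Phi',B\Phi\rangle=b(D\Phi',D\Phi).
$$

The remainder is $o(\lambda)$. In terms of the normalized antisymmetric extensions $\Psi,\Psi'$, the form $B$ is the two-body expression

$$
\sum_{i<j}\int\delta(x_i-x_j)\,\overline{(\partial_i-\partial_j)\Psi'}\,(\partial_i-\partial_j)\Psi .
$$

Its element between two-particle determinants is $2\int W_1W_2$, where $W_1,W_2$ are the Wronskians of the two pairs of orbitals. By (ii), this tends to zero unless all four orbitals lie in one well. Within $\mathcal M$ the pair must also keep its bands $m,n$. Only diagonal terms survive, and each pair in the same well contributes $2K_{mn}$. Hence $B=\sum_{m<n}K_{mn}(1+\sigma_m^z\sigma_n^z)+o(1)$. ∎

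Equation (8) is an Ising ferromagnet in a transverse field. The Girardeau states diagonalize the field term, and the NOON TG states are the ground states of the coupling term. The four-state model of Ref. [7] is its $N=2$ precursor. An attraction between the bands of fermionized atoms, induced by a second species, appears in Ref. [14], and spin models whose sites are trap modes appear in Ref. [15].

**From NOON Tonks-Girardeau to the Bose-Fermi states.** By Eq. (3), $t_n/t_{n-1}\simeq8d^2/n$. This separation of scales lets us solve Eq. (8) by eliminating the strongest fields, as in the decimation of random Ising chains [16]. For $1\le n\le N-1$ define

$$
\kappa_n=\sum_{m<n}K_{mn},\qquad g_n=\frac{\kappa_n}{t_n},\qquad\theta_n=\arctan\frac g{g_n}\in[0,\tfrac\pi2].
$$

The thresholds are ordered as $g_{N-1}\ll\dots\ll g_1$. Let $\mathcal F_\pm$ be the largest value of $|\langle\Psi|\mathrm{TG}_\pm\rangle|^2$ over all normalized eigenstates $\Psi$ of $H_g$.

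*Theorem 2.* For any $g=g(d)\gg d^{2N-2}$, with $g=\infty$ allowed,

$$
\boxed{\;\mathcal F_\pm=\prod_{n=1}^{N-1}\frac12\left[1+\frac1{\sqrt{1+(g/g_n)^2}}\right]+o(1).\;}\tag{9}
$$

This value is reached by the lowest state of parity $\pm$ among the $2^N$ levels. Up to a phase and an error $o(1)$ in norm, that state is

$$
\frac{1\pm\Pi}{\sqrt2}\;|R\rangle\otimes\bigotimes_{n=1}^{N-1}\left(\cos\frac{\theta_n}2\,|R\rangle+\sin\frac{\theta_n}2\,|L\rangle\right).\tag{10}
$$

In particular, $\mathcal F_\pm\to1$ if and only if $g\ll g_{N-1}$.

*Proof.* Choose $k\in\{1,\dots,N-1\}$ with $\sqrt{t_{k-1}t_k}\le\lambda\le\sqrt{t_kt_{k+1}}$, omitting the lower bound if $k=1$ and the upper bound if $k=N-1$. Put $\mu=\lambda+t_1$. Equation (3) gives $t_{k-1}=O(\mu/d)$. If $k<N-1$, it also gives

$$
\frac{\lambda+t_k}{t_{k+1}}=O(1/d),\qquad\frac{(\lambda+t_k)^2}{t_{k+1}}=O(\mu/d).
$$

In that case we apply Eq. (7) to each eigenspace of $A=-\sum_{n>k}t_n\sigma_n^x$. Different configurations of these spins have eigenvalues at least $t_{k+1}$ apart. The remaining nonconstant terms of Eq. (8) have norm $O(\lambda+t_k)$, and the projection removes every coupling that contains a $\sigma_n^z$ with $n>k$.

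In all cases the fields with $n<k$ are $O(\mu/d)$. Thus, up to a constant, an error $o(\mu)$ and a parity-preserving unitary $1+o(1)$, Eq. (8) equals

$$
H^{(k)}=-\lambda\sum_{m<n\le k}K_{mn}\sigma_m^z\sigma_n^z-\sum_{n\ge k}t_n\sigma_n^x .
$$

This operator conserves $\sigma_0^z,\dots,\sigma_{k-1}^z$. Aligning these spins minimizes their mutual energy. It also maximizes the magnitude of the longitudinal field on spin $k$, which becomes $\lambda\kappa_k$. For $k\ge2$, any other configuration costs at least $2\lambda\min K_{mn}\ge c\mu$.

The aligned states of parity $\pm$ have the form $2^{-1/2}(1\pm\Pi)\,|R\rangle^{\otimes k}\otimes|\xi\rangle$. Up to a constant, $H^{(k)}$ acts on $\xi$ as

$$
-\lambda\kappa_k\sigma_k^z-\sum_{n\ge k}t_n\sigma_n^x .
$$

These spins are independent, and the eigenvalues are simple and at least $c\mu$ apart. The ground state has angle $\theta_k$ at site $k$ and angle $\pi/2$ above it. Since $\theta_n\to0$ for $n<k$ and $\theta_n\to\pi/2$ for $n>k$, it agrees with Eq. (10) up to $o(1)$. The gap $c\mu$ ensures that the error $o(\mu)$ changes it only by $o(1)$. Its squared overlap with $\mathrm{TG}_\pm$ is Eq. (9).

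It remains to show that no eigenstate does better. The state $\mathrm{TG}_\pm$ lies in the aligned sector. Its weight on each eigenvector $v$ of $H^{(k)}$ there is $2^{-(N-1-k)}$ times either $\cos^2(\theta_k/2)$ or $\sin^2(\theta_k/2)$, so the ground state has the largest weight. An eigenvector $\Psi$ of $H^{(k)}+o(\mu)$ with eigenvalue $E$ satisfies $|E-E_v|\,|\langle v,\Psi\rangle|=o(\mu)$. Its overlap is therefore $o(1)$ with all but at most one $v$. Finally, eigenstates of $H_g$ outside the cluster have overlap $o(1)$ with $\mathcal M$, by Theorem 1. ∎

The atoms thus leave the superposition one at a time, starting from the highest band. For $g_k\ll g\ll g_{k-1}$, the state (10) is a NOON TG state of $k$ atoms accompanied by $N-k$ independently delocalized atoms, and $\mathcal F_\pm\to2^{k-N}$. The Bose-Fermi value $2^{1-N}$ is reached only for $g\gg g_1$. In the state (10), Eq. (9) is also the probability of finding all atoms in the same well, so the steps can be seen by counting atoms.

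For $N=2$ and $N=3$, the Gaussian integrals give $\kappa_1=2/\sqrt{2\pi}$ and $\kappa_2=19/(4\sqrt{2\pi})$. Hence

$$
g_1\simeq\frac{2\,e^S}{(8d^2)^{3/2}},\qquad g_2\simeq\frac{19\,e^S}{2\,(8d^2)^{5/2}} .
$$

In the units of Ref. [7], this $g_1$ is about $7$ at $V_0=4$ and about $85$ at $V_0=5$. Their coupling of $20$ lies between these values, and they found Bose-Fermi states in the first case and NOON TG states in the second. These barriers are modest, so the comparison is only indicative, but it requires no finite range.

**From NOON to NOON Tonks-Girardeau in real time.** For $N\ge3$ the NOON levels meet other levels as $g$ grows [5], so the usual adiabatic theorem does not give the conversion. The ramp must be slow compared with the motion in one well and fast compared with tunneling. We combine the adiabatic expansion with Agmon's weighted estimates [17], in the spirit of adiabatic theorems for resonances [18].

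Consider $C^2$ ramps $g(s)\ge0$, with $s=t/T\in[0,1]$, such that

$$
g(0)=0,\qquad g(1)=g_f,\qquad|\dot g|\le6(1+g)^{3/2},\qquad|\ddot g|\le6(1+g)^2 .
$$

Dots denote $d/ds$. Taking $(1+g)^{-1/2}$ linear in $s$ gives such a ramp for every finite $g_f$. The form domain is constant along the ramp, so the unitary evolution exists [19].

*Theorem 3.* Fix $0<\nu<1$, and let $\Psi_\pm(t)$ evolve from $\mathrm{NOON}_\pm$ under $H_{g(t/T)}$. There is a phase $\alpha$, common to both signs, such that

$$
\|\Psi_\pm(T)-e^{i\alpha}\,\mathrm{TG}_\pm\|\le C\left(\frac1T+Te^{-\nu S}+\frac1{1+g_f}\right)+o(1).\tag{11}
$$

Here $C$ depends only on $N$ and $\nu$, and the term $o(1)$ is uniform in $T$ and in the ramp.

*Proof.* We fill the left well and compare the two problems. Choose $\delta>0$ with $1-2\delta>\nu$. Let $\zeta\ge0$ be smooth and supported in $[-1-\delta,-1+\delta]$, with $\zeta(-1)>0$. The potential $\tilde V(x)=V(x)+d^2\zeta(x/d)$ satisfies $\tilde V\ge c(x-d)^2$ and Eq. (1). Tildes will mark the corresponding operators.

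*Uniform gap.* We have $\tilde V(d+y)\to y^2/2$ locally uniformly. For each fixed $g\in[0,\infty]$, the min-max principle then shows that the eigenvalues of $\tilde H_g$ converge to those of the harmonic trap. Compactly supported trial functions give the upper bounds, and the compactness provided by $\tilde V\ge cy^2$ gives the lower bounds. By Eq. (4), $\tilde R_g$ is Lipschitz in $1/(1+g)$ uniformly in $d$, so the convergence is uniform in $g$.

The harmonic ground state is simple for every $g\in[0,\infty]$, by positivity on the connected set $\Omega$. Its gap is continuous on this compact interval. Hence, for large $d$, $\tilde H_g$ has ground energy $E\le C$ and gap at least $c$, for all $g$.

Let $\psi(s)$ be the positive normalized ground state. Since $\dot\psi\perp\psi$, we can define $\eta=(\tilde H-E)^{-1}\dot\psi$ with $\eta\perp\psi$. Equation (4) and the conditions on the ramp bound the first two $s$ derivatives of $\tilde R$. The ground-state projection and the reduced resolvent are given by contour integrals of the resolvent of $\tilde R$. The uniform gap therefore bounds $\dot\psi$, $\ddot\psi$, $\eta$ and $\dot\eta$ in norm.

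*Decay under the barrier.* Define the weight

$$
\rho=\min\left\{S,\ (1-\delta)\sum_i\left|\int_d^{x_i}\sqrt{2\tilde V}\right|\right\}.
$$

It satisfies $\frac12|\nabla\rho|^2\le(1-\delta)\tilde U$, and $\rho\le C$ wherever $\delta\tilde U\le E+1$. Suppose $(\tilde H-E)u=f$. Testing with $e^{2\rho}u$ and dropping the nonnegative kinetic and contact terms of $e^\rho u$ gives

$$
\mathrm{Re}\,\langle e^{2\rho}u,f\rangle\ge\int_\Omega(\delta\tilde U-E)\,e^{2\rho}|u|^2\ge\|e^\rho u\|^2-C\|u\|^2 .
$$

Consequently

$$
\|e^\rho u\|\le C\left(\|u\|+\|e^\rho f\|\right),\tag{12}
$$

and the same holds with $\rho/4$ in place of $\rho$.

In particular $\|e^\rho\psi\|\le C$, so $\psi$ has norm $O(e^{-j})$ on the set $j\le\rho<j+1$. Taylor's formula in $s$ with step $e^{-j/2}/2$, together with $\|\ddot\psi\|\le C$, shows that $\dot\psi$ has norm $O(e^{-j/2})$ on that set. Summing over $j$ gives $\|e^{\rho/4}\dot\psi\|\le C$. Equation (12) then gives $\|e^{\rho/4}\eta\|\le C$.

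The difference $Z=\tilde U-U$ is bounded by $Cd^2$. On its support, $\rho\ge(1-\delta)(1-\frac34\delta^2)S\ge(1-2\delta)S$. Therefore

$$
\|Z\psi\|\le Ce^{-\nu S},\qquad\|Z\eta\|\le Ce^{-\nu S/4}.
$$

*Evolution.* Put $\varphi(s)=T\int_0^sE$ and $\Xi=e^{-i\varphi}(\psi+i\eta/T)$. With the true Hamiltonian $H=\tilde H-Z$,

$$
(i\partial_t-H)\,\Xi=e^{-i\varphi}\left(-\frac{\dot\eta}{T^2}+Z\psi+\frac iT\,Z\eta\right).
$$

By Duhamel's formula, $\psi(0)$ evolves into $e^{-i\varphi(1)}\psi(1)$ with an error at most $C(T^{-1}+Te^{-\nu S}+e^{-\nu S/4})$.

By Eq. (4), $\psi(1)$ is within $C/(1+g_f)$ of the ground state of $\tilde H_\infty$. The orbitals of $\tilde V$ have the same harmonic limits as the $\phi_n^R$. Thus, up to a sign and $o(1)$, that ground state is $|R\cdots R\rangle$, and $\psi(0)$ is $|\phi_0^R\rangle^{\otimes N}$. Applying $(1\pm\Pi)/\sqrt2$, which commutes with the evolution, gives Eq. (11). ∎

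**Finite-range effects.** Reference [7] considers a nonzero range in the limit of infinite repulsion. We model this by hard rods of diameter $a$, that is, by Dirichlet conditions on the region $x_{j+1}-x_j>a$.

*Theorem 4.* Let $0<a\ll d^{-(2N-2)}$. Then Theorem 1 holds for hard rods with $\lambda=-a/2$, and Eq. (9) holds with $g$ replaced by $2/a$. The largest fidelity is now reached by the highest state of each parity in the cluster. In particular, $\mathcal F_\pm\to1$ if and only if $a\gg t_{N-1}$.

*Proof.* The translation $y_j=x_j-c_ja$, with $c_j=j-(N+1)/2$, maps the allowed region onto $\Omega$. It changes the states of $\mathcal M$, extended by zero, by $O(a)$ in norm. Let $G=\sum_jc_j\partial_j$. By Eq. (1), the potential becomes $U+a(GU)+O(a^2)(1+U)$, with $|GU|\le C(1+U)$. The resolvent is therefore

$$
R_\infty-aR_\infty(GU)R_\infty+O(a^2).
$$

Let $\Phi,\Phi'\in\mathcal M$ be Girardeau eigenstates with energies $E,E'$. Inside $\Omega$ we have $(-\frac12\nabla^2+U-E)\,G\Phi=-(GU)\Phi$, and on each face $G\Phi=\frac12D\Phi$. Using Eq. (2) twice gives

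$$
\langle\Phi',(GU)\Phi\rangle=\tfrac12\,b(D\Phi',D\Phi)+(E-E')\langle\Phi',G\Phi\rangle .
$$

The last term is $O(t_{N-1})$. The proof of Theorem 1 now gives Eq. (8) with $\lambda=-a/2$.

Changing the overall sign of this Hamiltonian and conjugating by $\prod_n\sigma_n^z$ yields the ferromagnet with $\lambda=a/2$. The conjugation at most exchanges $\mathrm{TG}_+$ and $\mathrm{TG}_-$, so the proof of Theorem 2 applies. ∎

The two kinds of interaction obey a single condition. The one-dimensional scattering length is $a_{1D}=-2/g$ for the contact potential and $a_{1D}=a$ for hard rods. For every $N$, in the regime $|a_{1D}|\ll d^{-(2N-2)}$, NOON TG states appear in the spectrum if and only if

$$
|a_{1D}|\gg\frac{2\,t_{N-1}}{\kappa_{N-1}} .
$$

At strictly infinite repulsion a nonzero range is needed, as Ref. [7] argued, and this inequality says how large it must be. At finite coupling no range is needed. Any of the ramps above with $d^{2N-2}\ll g_f\ll g_{N-1}$ and $1\ll T\ll e^{\nu S}$ turns a NOON state into a NOON TG eigenstate with fidelity tending to one.

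Our estimates assume an exactly symmetric trap and are not uniform in $N$. They also do not classify the eigenstates at $g\lesssim d^{2N-2}$, where resonances with other band occupations can occur, although Theorem 3 covers the passage through that region. It remains open whether the steps of Eq. (9) merge into a collective transition when $N$ grows with the barrier height.
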